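\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{{\cal G}}
\newcommand{\step}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Achromatic number of trees and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper vertex coloring of a graph $G$ is complete if every two color classes are joined by an edge. The achromatic number $\psi(G)$ is the largest number of colors in such a coloring. Computing it is NP-hard already for trees, for which the best previous approximation factor is $2$. We show that, for all fixed $t$ and $\epsilon>0$, a complete coloring of a given $K_t$-minor-free graph $G$ with at least $(1-\epsilon)\psi(G)$ colors can be found in polynomial time. Hence, the achromatic number has a (non-uniform) polynomial time approximation scheme for trees, for planar graphs, and for every proper minor-closed class, without any restriction on the degrees. The proof reduces the input to nested starlike parts of boundedly many quantized types, and then blows up a coloring of a graph of constant order in which these types occur in the same proportions.
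\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $n(G)$ for the order of $G$ and $[k]$ for $\{1,\ldots,k\}$. A {\it partial $k$-coloring} of $G$ assigns colors from a set of $k$ colors to some vertices of $G$ such that adjacent vertices get different colors. It is a {\it $k$-coloring} if all vertices are colored. A pair of colors {\it appears} if some edge has ends of these two colors, and is {\it missing} otherwise. A (partial) coloring is {\it complete} if no pair of distinct colors is missing. The {\it achromatic number} $\psi(G)$, introduced by Harary, Hedetniemi, and Prins \cite{hhp}, is the largest number of colors used by a complete coloring of $G$.

The associated decision problem is [GT5] in the book of Garey and Johnson \cite{gj}.

\medskip
\noindent {\sc Achromatic Number}\\
\begin{tabular}{lp{12cm}}
Instance: & A graph $G$ and a positive integer $k$.\\
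Question: & Does $G$ have a complete coloring with at least $k$ colors?
\end{tabular}
\medskip

Yannakakis and Gavril \cite{yg} proved that it is NP-complete, and Farber, Hahn, Hell, and Miller \cite{fhhm} solved it in linear time for fixed $k$. Kortsarz and Krauthgamer \cite{kk} showed that approximating $\psi(G)$ within a factor below $2$ is NP-hard for general graphs. Unlike most coloring problems, the problem stays hard on the sparsest connected graphs.

\medskip
\noindent {\bf Theorem} (Cairnie and Edwards \cite{ce1}) {\sc Achromatic Number} {\it is NP-complete for trees.}
\medskip

The difficulty comes from large degrees. For bounded maximum degree, $\psi(G)$ is asymptotically $\sqrt{2|E(G)|}$ \cite{ce1}, and it can be computed in polynomial time for trees \cite{ce2} and, more generally, for triangle-free graphs from a fragmentable class \cite{ed}. For arbitrary trees, Chaudhary and Vishwanathan \cite{cv} gave a $7$-approximation algorithm. Krysta and Lory\'s \cite{kl} improved the factor to $2$, and obtained smaller asymptotic factors under degree restrictions. To our knowledge, $2$ is still the best factor for trees, and the existence of a polynomial time approximation scheme (PTAS) has remained open.

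We give a PTAS for every proper minor-closed class. Our first result is a simple reduction to instances of quadratic order.

\begin{theorem}\label{thm1}
For every $t\in\mathbb{N}$, there is some $C\in\mathbb{N}$ with the following property. Given a $K_t$-minor-free graph $G$ and an integer $k\geq 2$, one can find in polynomial time either a complete coloring of $G$ with at least $k$ colors, or an induced subgraph $G_0$ of order at most $Ck^2$ such that $\psi(G_0)\geq k$ if and only if $\psi(G)\geq k$.
\end{theorem}

The second one is our main result.

\begin{theorem}\label{thm2}
For every $t\in\mathbb{N}$, there is some $\kappa\in\mathbb{N}$ such that, for every $\epsilon\in(0,1)$, there is a deterministic algorithm that, given a $K_t$-minor-free graph $G$ of order $n$, finds a complete coloring of $G$ with at least
$$(1-\epsilon)\psi(G)$$
colors in time $O(n^\kappa)$. The implied constant depends on $t$ and $\epsilon$.
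\end{theorem}

Since $\psi(G)$ is an integer at most $n$, the theorem of Cairnie and Edwards excludes a fully polynomial scheme even for trees, unless ${\rm P}={\rm NP}$. Thus, Theorem \ref{thm2} settles the approximability of the problem on trees and on all proper minor-closed classes that contain them.

The scheme is non-uniform. The algorithm for $\epsilon$ contains a finite table of colored graphs, and our proof gives no computable bound on the size of this table. As $\kappa$ does not depend on $\epsilon$, universal search \cite{le} nevertheless yields one explicit polynomial time algorithm for each $t$ that finds $(1-o(1))\psi(G)$ colors as $n\to\infty$: run each of the first $n$ programs for $n^{\kappa+1}$ steps, and return the best complete coloring among their outputs and a greedy coloring.

Our starting point is an idea of Rautenbach and Werner \cite{rw}. In order to approximate largest common subgraphs, they cut a forest into starlike trees, each consisting of a root with subtrees of bounded order, and round the multiplicities of these subtrees so that only few types remain. We apply this idea on boundedly many nested levels and measure multiplicities relative to the desired number $k$ of colors. Every instance then has one of finitely many {\it profiles}. For each profile that admits a good coloring at all, we fix one colored example, its {\it template}. The main work is to show that a template with $k'$ colors yields a complete coloring with almost $k$ colors for every large instance with the same profile. Keeping one example for each profile is reminiscent of an observation of Alon on local statistics of bounded-degree graphs, see \cite[Chapter 19]{lo}. The blow-up of the template uses the standard transversal design over a prime field.

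Sections 2 and 3 prove the two theorems.

\section{Proof of Theorem \ref{thm1}}

From now on, $t\geq 3$ is fixed and $\G$ is the class of $K_t$-minor-free graphs.

A complete partial $k$-coloring with $k\geq 2$ extends greedily to a complete coloring with at least $k$ colors: color the remaining vertices one at a time, and introduce a new color only for a vertex that has neighbors of all present colors. Conversely, {\it dropping} a color, that is, uncoloring its class, preserves completeness. Hence, $\psi(G)\geq k$ if and only if $G$ has a complete partial $k$-coloring, and it suffices to construct partial colorings.

By a theorem of Mader \cite{ma}, there is some $d\in\mathbb{N}$ such that all graphs in $\G$ are $d$-degenerate. So every $G\in\G$ has at most $dn(G)$ edges and at most $2^dn(G)$ non-empty cliques, and one can efficiently find a $(d+1)$-coloring of $G$ as well as an orientation with out-degrees at most $d$. Let $\nu=d+2^d$. The following two lemmas are standard.

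\begin{lemma}\label{twins}
If $Z$ is an independent set of $G\in\G$ and all neighbors of $Z$ lie in a set $X$ disjoint from $Z$, then the vertices in $Z$ have at most $\nu|X|$ different non-empty neighborhoods.
\end{lemma}
\begin{proof}
Keep one vertex of $Z$ for each non-empty neighborhood. While some kept vertex has two non-adjacent neighbors, contract it into one of them. Each step adds an edge within $X$, so there are at most $d|X|$ steps. The neighborhoods of the remaining kept vertices are different cliques in a graph from $\G$ with vertex set $X$.
\end{proof}

\begin{lemma}\label{stars}
Suppose that we are given disjoint induced stars in $G\in\G$ that together have at least $(d+1)s$ edges. Then one can efficiently select some of them, together having at least $s$ edges, such that no edge of $G$ joins two selected stars. If $s=2k^2$ and each star has at most $k$ edges, then one can efficiently find a complete partial $k$-coloring of $G$.
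\end{lemma}
\begin{proof}
Contract the stars, find a $(d+1)$-coloring of the resulting minor, and select the color class whose stars have the most edges. For the second statement, greedily form $k$ groups of selected stars, each with at least $k$ and fewer than $2k$ edges. In the $i$-th group, give color $i$ to the centers and the other $k-1$ colors to $k-1$ leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X$ be the vertex set of a maximal matching. By Lemma \ref{stars}, we may assume $|X|\leq 4(d+1)k^2$. Consider the vertices outside $X$ one by one. If possible, assign the current vertex to a neighbor in $X$ to which fewer than $k$ vertices have been assigned. This yields disjoint induced stars with at most $k$ edges each. By Lemma \ref{stars}, we may assume that at most $2(d+1)k^2$ vertices are assigned. Therefore, the set $Y$ of vertices in $X$ that received exactly $k$ vertices satisfies $|Y|\leq 2(d+1)k$.

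All neighbors of an unassigned vertex outside $X$ lie in $Y$. By Lemma \ref{twins}, the non-isolated ones among these vertices form at most $\nu|Y|$ classes of vertices with equal neighborhoods. A complete partial $k$-coloring needs no isolated vertex and at most one vertex of each color in each class. So we obtain $G_0$ by deleting the isolated vertices and keeping at most $k$ vertices of each class. Its order is at most $(6+2\nu)(d+1)k^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section, the degrees of all polynomial time bounds depend on $t$ only.

An {\it elimination forest} of $G$ is a rooted forest on $V(G)$ such that every edge of $G$ joins a vertex to one of its ancestors. Its {\it height} is the maximum order of a path from a root to a leaf. Every vertex counts as its own descendant. Since different vertices of the same depth have no common descendant, a forest of order $n$ and height at most $h$ satisfies
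\begin{equation}\label{desc}
|\{v: v\mbox{ has more than $s$ descendants}\}|\leq hn/s.
\end{equation}
The next lemma is an algorithmic form of a result of Dvo\v{r}\'ak and Sereni \cite{ds}. We include the layering argument to show that it is constructive.

\begin{lemma}\label{depth}
For every $\xi>0$, there is some $h\in\mathbb{N}$ with the following property. Given $G\in\G$ with non-negative vertex weights, one can find in polynomial time a set $S$ carrying at most a $\xi$-fraction of the weight and an elimination forest of $G-S$ of height at most $h$.
\end{lemma}
\begin{proof}
For every $\ell\geq 1$, one can partition $V(G)$ in polynomial time into $\ell+1$ sets such that any $\ell$ of them induce a graph of treewidth $O_t(\ell)$ \cite{dhk}. Hence, after removing at most a $\xi/2$-fraction of the weight, we can find a chordal supergraph whose clique number is bounded in terms of $t$ and $\xi$ \cite{bo}.

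It now suffices to show, for all $s,\ell\geq 1$, that removing at most an $(s-1)/\ell$-fraction of the weight from a connected chordal graph with clique number at most $s$ leaves a graph with an elimination forest of height at most $\ell^{s-1}$. This is clear for $s=1$. For $s\geq 2$, consider the layers of a breadth-first search. Each layer has clique number at most $s-1$, and the neighbors in layer $i$ of any component of layer $i+1$ form a clique \cite{dmw}. Remove the lightest residue class of layers modulo $\ell$, and apply induction to the components of all other layers. The surviving neighbors in layer $i$ of a tree obtained in layer $i+1$ form a clique, so they lie on one path starting at a root. If there are any, attach the tree to the deepest of them. This yields the desired forest.
\end{proof}

Our second tool repairs a color assignment in which few pairs are missing. Here, adjacent vertices may receive the same color.

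\begin{lemma}\label{repair}
For every $\epsilon\in(0,1)$, there are $\delta\in(0,\epsilon)$ and $r_0\in\mathbb{N}$ with the following property. Let $D$ be a digraph with out-degrees at most $d$. Let $c$ assign colors from a set of $r\geq r_0$ colors to some vertices of $D$ such that all but at most $\delta r^2$ pairs of distinct colors appear on arcs. Then there is a set $I$ of at least $(1-\epsilon)r$ colors and an assignment $\tilde c$ such that
\begin{itemize}
\item $\tilde c$ differs from $c$ only on tails of arcs, and
\item for all $i,j\in I$, including $i=j$, some arc has ends of colors $i$ and $j$ under $\tilde c$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu=\epsilon^2/(256d)$ and $\delta=\epsilon\mu/16$, and let $r$ be large. Fix one arc for every pair of distinct colors that appears. Let $A_i$ be the set of fixed arcs whose head has color $i$. The tails of the arcs in $A_i$ have pairwise different colors.

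Call $i$ {\it poor} if $|A_i|<\epsilon r/16$. If there are $s$ poor colors, then $\binom{s}{2}-\delta r^2\leq s\epsilon r/16$, which implies $s\leq \epsilon r/4$. Call $i$ {\it bad} if it lies in more than $\mu r/2$ missing pairs. There are at most $4\delta r/\mu=\epsilon r/4$ bad colors.

Put every color into a set $R$ with probability $\epsilon/8$, and let every tail select one of its outgoing arcs uniformly, making all choices independently. An arc is {\it spare} if its tail selected it and has a color in $R$. The arcs in $A_i$ are spare independently, each with probability at least $\epsilon/(8d)$. If $i$ is not poor, then the expected number of spare arcs in $A_i$ is at least $2\mu r$. By Chernoff's inequality, there is an outcome in which $|R|\leq \epsilon r/4$ and $A_i$ contains at least $\mu r$ spare arcs for every $i$ that is not poor.

Let $I$ consist of the colors that are not poor, not bad, and not in $R$. For every $i\in I$ and every $j\in I$ such that $j=i$ or $\{i,j\}$ is missing, take a new spare arc from $A_i$ and recolor its tail with $j$. This requires at most $\mu r/2+1\leq\mu r$ arcs from $A_i$. Different spare arcs have different tails, and no vertex with a color in $I$ is recolored. So $\tilde c$ is as desired.
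\end{proof}

For proper colorings, such a repair is impossible. The union of $s$ disjoint copies of $K_{2,2s}$ has a partial $2s$-coloring with only $s$ missing pairs. Nevertheless, for $s\geq 2$, its achromatic number is at most $3s/2+1$: at most one color avoids all vertices of degree $2s$, and each copy contains at most one such vertex whose color occurs on no other such vertex. Thus, $O(k)$ missing pairs can be decisive. A large matching supplies enough edges to fix them. In its absence, we have to control these pairs exactly. The next two lemmas treat these two cases.

Fix a rational $\epsilon\in(0,1/20)$. Let $\delta$ and $r_0$ be as in Lemma \ref{repair}, and let $C$ be as in Theorem \ref{thm1}. A {\it constant} may depend on $t$ and $\epsilon$.

\begin{lemma}\label{large}
There are constants $\Gamma$ and $k_1$ and a polynomial time algorithm with the following property. Given $k\geq k_1$, a graph $G\in\G$ of order at most $Ck^2$, and a matching in $G$ with at least $\Gamma k$ edges, it either finds a complete partial coloring with at least $(1-4\epsilon)k$ colors or correctly reports that $\psi(G)<k$.
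\end{lemma}
\begin{proof}
Let $h$ be as in Lemma \ref{depth} for $\xi=\delta/(32dC)$, and let
$$K=\left\lceil\frac{16hC}{\delta}\right\rceil,\quad
p=\left\lceil\frac{4dhC}{\delta}\right\rceil,\quad
\sigma=\frac{\delta}{2dp},\quad\mbox{and}\quad
\eta=\frac{\epsilon\sigma}{8hC}.$$

\step{Layouts --- nested starlike trees}

For positive integers $H$ and $k$, an {\it $(H,k)$-layout} of a graph $G\in\G$ of order at most $Ck^2$ consists of the following.
\begin{enumerate}[(i)]
\item An elimination forest of height at most $h$, whose trees are grouped into at most $2Ck$ {\it bundles} of order at most $2Kk$ each. Every bundle receives an auxiliary {\it root} of depth $0$, which is not a vertex of $G$ and becomes the parent of the top vertices of its trees.
\item A set of at most $\delta k^2/(4d)$ vertices called {\it hubs}, such that the parent of a hub is a hub or a root. The subtrees that remain after removing all roots and hubs are the {\it pieces}. Each piece has order at most $p$.
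\item A set of {\it heavy} nodes, consisting of all roots and some hubs, such that the parent of a heavy hub is heavy and every bundle has at most $H$ heavy nodes. All other hubs and all pieces are {\it light}. Every light hub has a piece below it.
\end{enumerate}
We regard each piece as a single node, whose depth is that of its top vertex. The {\it mass} $m(x)$ of a node $x$ is the number of pieces in the subtree of $x$. In particular, pieces have mass $1$. Note that all neighbors of a piece in $G$ are hubs above it. The {\it label} of a vertex is the set of depths of the hubs above it to which it is adjacent.

\step{Quantizing a layout}

We define {\it types} of light nodes by decreasing depth. For a node $x$ and a type $\tau$, let $m_\tau(x)$ be the total mass of the light children of $x$ of type $\tau$. The type of a piece consists of its depth and the isomorphism class of the vertex-labeled subgraph of $G$ that it induces. The type of a light hub $x$ of depth $i$ consists of $i$, the label of $x$, and the numbers $f_x(\tau)$, where $\tau$ ranges over the $T_{i+1}$ possible types of depth $i+1$, and $f_x(\tau)$ is $m_\tau(x)/m(x)$ rounded down to a multiple of $\eta/T_{i+1}$. Thus,
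\begin{equation}\label{frac}
f_x(\tau)m(x)\leq m_\tau(x)\quad\mbox{and}\quad\sum_\tau f_x(\tau)\geq 1-\eta.
\end{equation}
The total number $T$ of possible types depends only on $h$, $p$, and $\eta$.

Let $\gamma=\epsilon\sigma/(16CHT)$. For a heavy node $x$, let $g_x(\tau)=\lfloor m_\tau(x)/(\gamma k)\rfloor$, which is at most $2K/\gamma$. The {\it type} of a bundle is the rooted tree formed by its heavy nodes, up to isomorphisms that preserve the labels and the numbers $g_x(\tau)$. The number $B$ of possible bundle types does not depend on $k$. Let $\gamma'=\sigma/(8BK)$. If $n_\beta$ bundles have type $\beta$, then the {\it profile} of the layout is the vector
$$\left(\left\lfloor\frac{n_\beta}{\gamma' k}\right\rfloor\right)_\beta.$$
Its entries are at most $2C/\gamma'$. So, for fixed $H$, there are finitely many profiles, and this set does not depend on $k$.

An {\it $H$-template} is a graph $G'$ together with an $(H,k')$-layout for some $k'\geq\max\{r_0,1/\gamma'\}$ and a partial $k'$-coloring with at most $\delta k'^2/4$ missing pairs. For every profile that is the profile of some $H$-template, fix one such template. Let $N(H)\geq 1$ be an integer bounding $k'$ for all of these finitely many templates.

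Let $\theta_1=1$ and, for $j\geq 1$, let
$$H_j=\left\lceil 1+\frac{2hK}{\theta_j}\right\rceil\quad\mbox{and}\quad
\theta_{j+1}=\min\left\{\frac{\theta_j}{2},\frac{\epsilon^2}{16CKN(H_j)^3}\right\}.$$
Finally, let
$$J=\left\lceil\frac{16h^2(p+h)C}{\delta}\right\rceil,\quad
N=\max_{j\in[J]}N(H_j),\quad\mbox{and}\quad
\Gamma=\left\lceil\frac{64dCN}{\delta}\right\rceil.$$
The algorithm stores the fixed $H_j$-templates for $j\in[J]$. We choose $k_1$ large with respect to all of these constants.

\step{Cleaning the input}

We delete vertices in four steps. For any partial $k$-coloring of $G$, each step creates at most $\delta k^2/16$ new missing pairs.

Firstly, we reserve an induced matching. The degree sum of $G$ is at most $2dCk^2$. So, for at least half of the edges of the given matching, the degrees of the two ends sum to at most $4dCk/\Gamma$. By Lemma \ref{stars}, we find an induced matching $M$ consisting of $Nk$ such edges. Delete its vertices. They meet at most $4dCNk^2/\Gamma\leq\delta k^2/16$ edges.

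Secondly, apply Lemma \ref{depth} with the degrees as weights. The deleted set meets at most $2\xi dCk^2=\delta k^2/16$ edges.

Thirdly, delete all vertices with more than $Kk$ descendants in the resulting elimination forest. By (\ref{desc}), there are at most $hCk/K\leq\delta k/16$ of them, and each is involved in fewer than $k$ pairs of colors. All remaining trees have order at most $Kk$, so we can greedily group them into bundles as in (i). Let the hubs be the vertices with more than $p$ descendants. By (\ref{desc}), property (ii) holds, and every hub has a piece below it.

Fourthly, we create a gap between the masses. A hub is in {\it band $j$} if its mass lies in $[\theta_{j+1}k,\theta_jk)$. Every piece lies below at most $h$ hubs. So, for some $j\in[J]$, at most $hCk^2/J$ pieces lie below hubs in band $j$. Declare the roots and the hubs of mass at least $\theta_jk$ heavy, and delete the hubs in band $j$ with all their descendants. This deletes at most $(p+h)hCk^2/J$ vertices. The lower end of every lost edge is deleted, so at most $h(p+h)hCk^2/J\leq\delta k^2/16$ edges are lost.

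We obtain an induced subgraph $G_1$ of $G$ with an $(H,k)$-layout for $H=H_j$, in which
\begin{equation}\label{gap}
m(y)\leq\theta_{j+1}k\quad\mbox{for every light node $y$.}
\end{equation}
If $\psi(G)\geq k$, then $G_1$ has a partial $k$-coloring with at most $\delta k^2/4$ missing pairs, and so $G_1$ is itself an $H$-template. Hence, if no stored $H$-template has the profile of $G_1$, we report that $\psi(G)<k$. Otherwise, let $G'$ be the stored template with this profile, and let $c$ be its partial $k'$-coloring. Let $q=k/k'$. Since $k_1$ is large, there is a prime $\lambda>p$ with
$$(1-2\epsilon)q\leq\lambda\leq(1-\epsilon)q.$$

\step{Mapping slices of the input onto the template}

Suppose that $G'$ has $n'_\beta$ bundles of type $\beta$. Since the profiles agree, $n_\beta\geq q(n'_\beta-\gamma'k')$. After discarding at most $\lceil\gamma'k'\rceil\leq 2\gamma'k'$ bundles of each type from $G'$, we can therefore form $\lambda$ disjoint {\it slices} of $G_1$, indexed by $\mathbb{Z}_\lambda$, each of which contains, for every kept bundle of $G'$, its own bundle of the same type. The discarded bundles contain at most $B\cdot 2\gamma'k'\cdot 2Kk'=\sigma k'^2/2$ pieces.

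Consider one slice. We define a random partial map $\varphi$ from its nodes to the nodes of $G'$. On the heavy nodes, $\varphi$ is given by the isomorphisms between corresponding bundles. Now, proceed downwards. If $\varphi(x)=x'$ and $y$ is a light child of $x$ of type $\tau$, then map $y$ to a random light child $y'$ of $x'$ of type $\tau$, chosen independently with probability $m(y')/m_\tau(x')$. If there is no such child, then $y$ and the nodes below it remain unmapped. Note that $\varphi$ preserves parents, depths, labels of hubs, and types of light nodes. The {\it load} $\ell(y')$ of a light node $y'$ is the total mass of its preimages.

For a light node $y'$ of type $\tau$ with parent $x'$ in a kept bundle of $G'$, let
$$\rho(y')=\begin{cases}
g_{x'}(\tau)\gamma k'/m_\tau(x') & \mbox{if $x'$ is heavy,}\\
\rho(x')f_{x'}(\tau)m(x')/m_\tau(x') & \mbox{if $x'$ is light.}
\end{cases}$$
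These numbers lie in $[0,1]$ and do not depend on the slice. We claim that
\begin{equation}\label{load}
\mathbb{E}[\ell(y')]\geq q\rho(y')m(y').
\end{equation}
If $x'$ is heavy, then its preimage $x$ satisfies $m_\tau(x)\geq g_{x'}(\tau)\gamma k$, which gives (\ref{load}). If $x'$ is light, then every preimage $x$ of $x'$ satisfies $m_\tau(x)\geq f_{x'}(\tau)m(x)$ by (\ref{frac}). Hence, $\mathbb{E}[\ell(y')]\geq\mathbb{E}[\ell(x')]f_{x'}(\tau)m(y')/m_\tau(x')$, and (\ref{load}) follows by induction.

The sum of $\rho(y')m(y')$ over the light children $y'$ of a heavy node falls short of their total mass by at most $T\gamma k'$. By (\ref{frac}), the same sum over the children of a light hub $x'$ falls short of $\rho(x')m(x')$ by at most $\eta m(x')$. There are at most $2Ck'H$ heavy nodes, and the masses of the light hubs sum to at most $hCk'^2$. Summing over the pieces $P$ of the kept bundles, we obtain
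$$\sum_P(1-\rho(P))\leq 2CHT\gamma k'^2+\eta hCk'^2=\frac{\epsilon\sigma k'^2}{4}.$$
Let ${\cal P}$ be the set of pieces $P$ in kept bundles with $\rho(P)\geq 1-\epsilon/2$. It follows that
\begin{equation}\label{few}
\mbox{all but at most $\sigma k'^2$ pieces of $G'$ belong to ${\cal P}$.}
\end{equation}

The vector $(\ell(P))_{P\in{\cal P}}$ is a sum of independent non-negative vectors, one for each light child $y$ of a heavy node of the slice. The entries of the vector for $y$ sum to at most $m(y)$. Since the slice has at most $4CKk'k$ pieces, (\ref{gap}) implies
$$\mathbb{E}\left[\sum_{P\in{\cal P}}\big(\ell(P)-\mathbb{E}[\ell(P)]\big)^2\right]
\leq\sum_ym(y)^2\leq\theta_{j+1}k\cdot 4CKk'k\leq\left(\frac{\epsilon q}{2}\right)^2.$$
So there is an outcome $\varphi$ for which the inner sum is at most $(\epsilon q/2)^2$. We find one in polynomial time by the method of conditional expectations, fixing the images from the top down. This only requires the conditional probabilities that one or two given pieces have given images, and these are products along at most two paths. By (\ref{load}), every $P\in{\cal P}$ now has at least $(1-\epsilon)q\geq\lambda$ preimages in the slice. We do this for every slice.

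\step{Blowing up the coloring}

Orient $G'$ with out-degrees at most $d$, and let $D$ consist of the arcs whose tail lies in a piece from ${\cal P}$. By (ii) and (\ref{few}), the number of other arcs is at most $\delta k'^2/4+dp\sigma k'^2=3\delta k'^2/4$. So all but at most $\delta k'^2$ pairs of distinct colors appear on $D$. Let $I$ and $\tilde c$ be as in Lemma \ref{repair}. They can be found by exhaustive search, because $G'$ has bounded order. Note that $\tilde c$ agrees with $c$ on the hubs.

In each piece of $G'$, give the vertices $v$ different numbers $s_v\in[p]$, and let $s_v=0$ for every hub $v$. We color $G_1$ with the colors in $I\times\mathbb{Z}_\lambda$. In the slice with index $a$, we proceed as follows.
\begin{itemize}
\item A hub that is mapped to a hub $v$ with $\tilde c(v)\in I$ gets the color $(\tilde c(v),a)$.
\item For every $P\in{\cal P}$, choose $\lambda-1$ preimages $P_b$, indexed by $b\in\mathbb{Z}_\lambda\setminus\{0\}$, together with label-preserving isomorphisms to $P$. The vertex of $P_b$ that corresponds to a vertex $v$ with $\tilde c(v)\in I$ gets the color
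$$(\tilde c(v),\,a+s_vb).$$
\end{itemize}
All other vertices remain uncolored.

This coloring is proper. Indeed, no edge joins different slices. Two adjacent colored hubs are mapped to adjacent hubs of $G'$, so their colors differ in the first coordinate. For every other edge, the colors differ in the second coordinate, because $b\neq 0$ and the two numbers $s_v$ are different.

Now, let $(i,\alpha)$ and $(i',\alpha')$ be colors with $\alpha\neq\alpha'$. Some arc of $D$, with its tail in some $P\in{\cal P}$, has ends $u$ and $v$ with $\tilde c(u)=i$ and $\tilde c(v)=i'$. Since $s_u\neq s_v$, the equations $a+s_ub=\alpha$ and $a+s_vb=\alpha'$ have a solution, and $b\neq 0$. The corresponding edge at $P_b$ in slice $a$ has ends of colors $(i,\alpha)$ and $(i',\alpha')$. Thus, only pairs of colors with equal second coordinates can be missing. There are at most $\lambda k'^2/2\leq Nk/2$ such pairs.

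\step{Using the reserved matching}

A color is {\it blocked} at an edge of $M$ if an end of that edge has a neighbor of this color. At most $4dCk/\Gamma$ colors are blocked at each edge. So at most $16dCk/\Gamma\leq\epsilon k$ colors are blocked at more than a quarter of the edges of $M$. Drop these colors. For every remaining missing pair, there are at least $Nk/2$ edges of $M$ at which neither of its colors is blocked. Hence, we can greedily assign different such edges to the missing pairs and color their ends accordingly. Since $M$ is induced, this gives a complete partial coloring of $G$. It has at least
$$|I|\lambda-\epsilon k\geq(1-\epsilon)(1-2\epsilon)k-\epsilon k\geq(1-4\epsilon)k$$
colors.
\end{proof}

If there is no large matching, then we use complete templates and place an exact copy of the template in every slice.

\begin{lemma}\label{small}
Let $\Gamma$ be as in Lemma \ref{large}. There is a constant $k_2$ and a polynomial time algorithm with the following property. Given $k\geq k_2$, a graph $G\in\G$, and a vertex cover $X$ of $G$ with $|X|\leq 2\Gamma k$, it either finds a complete partial coloring with at least $(1-5\epsilon)k$ colors or correctly reports that $\psi(G)<k$.
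\end{lemma}
\begin{proof}
The symbols $p$, $\gamma$, $\gamma'$, $B$, $N$, and $J$ get new meanings in this proof. Let $C'=2\Gamma(1+\nu)$, let $h'$ be as in Lemma \ref{depth} for $\xi=\epsilon/(4tC')$, and let
$$p=\left\lceil\frac{4th'C'}{\epsilon}\right\rceil,\quad
\gamma=\frac{\delta}{8dC'},\quad\mbox{and}\quad
J=\left\lceil\frac{2pC'}{\epsilon}\right\rceil.$$

\step{Cells and their profiles}

A {\it $k$-cell structure} of a graph in $\G$ consists of a vertex cover and a partition of the vertex set into at most $C'k$ {\it cells}. Each cell is either a single vertex of the cover or a set of vertices outside the cover that have the same non-empty neighborhood. We require that every component contains at most $p$ cells.

Let $L$ be a positive integer. A cell $Z$ is {\it big} if $|Z|>L$, and then we let $g(Z)=\lfloor\min\{|Z|,k\}/(\gamma k)\rfloor$. The {\it type} of a component is the isomorphism class of the graph formed by its cells, in which each cell records whether it lies in the cover, whether it is big, and the number $g(Z)$ if it is big or $|Z|$ if it is not. The number $B$ of possible types does not depend on $k$. Let $\gamma'=\epsilon/(2Bp)$. If $n_\beta$ components have type $\beta$, then the {\it $L$-profile} is $(\lfloor n_\beta/(\gamma'k)\rfloor)_\beta$. Again, there are finitely many $L$-profiles.

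An {\it $L$-template} is a graph $G'\in\G$ together with a $k'$-cell structure for some $k'\geq\max\{2r_0,1/\gamma',(L+1)/\gamma\}$ and a complete partial coloring with at least $(1-\epsilon)k'$ and at most $k'$ colors. We may assume that no color occurs twice in a cell. For every $L$-profile of an $L$-template, fix one such template, and let $N(L)>L$ be an integer bounding both $k'$ and $n(G')$ for all of them. Let $L_1=1$ and $L_{j+1}=N(L_j)$. The algorithm stores the fixed $L_j$-templates for $j\in[J]$, and $k_2$ is large with respect to all of these constants.

\step{Cleaning the input}

Delete the isolated vertices of $G$. By Lemma \ref{twins}, the vertices of $X$ and the classes of vertices outside $X$ with equal neighborhoods form at most $C'k$ cells. Apply Lemma \ref{depth} with unit weights to the subgraph induced by one vertex from each cell, and then remove the vertices with more than $p$ descendants. By (\ref{desc}), this yields a set of at most $\epsilon k/(2t)$ cells whose removal leaves components with at most $p$ cells. If such a cell has fewer than $t$ vertices, delete it from $G$. Otherwise, it has fewer than $t$ neighbors, because $K_{t,t}\notin\G$, and we delete these neighbors. Altogether, we delete at most $\epsilon k/2$ vertices. After also deleting the vertices that became isolated, we have a $k$-cell structure.

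For some $j\in[J]$, at most $C'k/J$ cells have more than $L_j$ and at most $L_{j+1}$ vertices. Delete the components containing them. These components contain at most $pC'k/J\leq\epsilon k/2$ vertices of $X$. Let $G_2$ be the remaining graph, let $L=L_j$, and let $N=N(L)$. Every big cell of $G_2$ has more than $N$ vertices.

There is a set of at most $\epsilon k$ vertices that meets all edges of $G$ outside $G_2$. If $\psi(G)\geq k$, then dropping their colors from a complete partial $k$-coloring shows that $G_2$ is itself an $L$-template. Hence, if no stored $L$-template has the $L$-profile of $G_2$, we report that $\psi(G)<k$. Otherwise, let $G'$ be the stored template with this profile, and let $c$ be its coloring. Let $q=k/k'$ and $\lambda=\lfloor(1-\epsilon)q\rfloor\geq(1-2\epsilon)q$.

\step{Blowing up the coloring}

As in the proof of Lemma \ref{large}, after discarding at most $2\gamma'k'$ components of each type from $G'$, we can form $\lambda$ disjoint slices of $G_2$, each of which contains, for every kept component of $G'$, its own component of the same type. The discarded components contain at most $2\gamma'k'Bp=\epsilon k'$ vertices of the cover. Drop their colors. Then $c$ is a complete partial coloring of the kept components with $r\geq(1-2\epsilon)k'\geq k'/2$ colors.

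A big cell $Z'$ of $G'$ has fewer than $(g(Z')+1)\gamma k'$ colored vertices. Call $\lfloor g(Z')\gamma k'\rfloor$ of them {\it movable}, or all of them if there are fewer. Every cell contains at most $\max\{L,\gamma k'+1\}\leq 2\gamma k'$ colored vertices that are not movable. Orient $G'$ with out-degrees at most $d$, and let $D$ consist of the arcs in kept components whose tail is movable. At most $2d\gamma C'k'^2=\delta k'^2/4\leq\delta r^2$ pairs of distinct colors do not appear on $D$. Let $I$ and $\tilde c$ be as in Lemma \ref{repair}. The heads of the arcs in $D$ lie in the cover, so they are not recolored.

In every slice, choose one {\it copy} of each vertex of the kept components of $G'$, and $\lambda-1$ additional {\it twins} of each movable vertex. All of these are to be distinct and to lie in the corresponding cells. There is enough room. Cells that are not big have the same order in both graphs. In a big cell with value $g=0$, we need at most $N$ vertices. In a big cell with value $g\geq 1$, we need at most
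$$N+\lambda g\gamma k'\leq N+(1-\epsilon)g\gamma k\leq g\gamma k$$
vertices, and the cell has at least $g\gamma k$ vertices.

We use the colors in $I\times[\lambda]$. In slice $a$, the copy of a vertex $v$ with $c(v)\in I$ gets the color $(c(v),a)$. The twins of a movable vertex $v$ with $\tilde c(v)\in I$ get the $\lambda-1$ colors $(\tilde c(v),a')$ with $a'\neq a$. All other vertices remain uncolored.

This coloring is proper, because $c$ is proper and all colored neighbors of a twin are copies in the same slice. Two different colors with the same second coordinate $a$ appear on an edge between copies in slice $a$, because $c$ is complete. Now, consider colors $(i,a)$ and $(i',a')$ with $a\neq a'$. By Lemma \ref{repair} and symmetry, we may assume that $D$ has an arc with head $u$ and tail $v$ such that $c(u)=i$ and $\tilde c(v)=i'$. In slice $a$, the copy of $u$ is adjacent to the twin of $v$ of color $(i',a')$. So the coloring is complete, and it has
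$$|I|\lambda\geq(1-\epsilon)(1-2\epsilon)^2k\geq(1-5\epsilon)k$$
colors.
\end{proof}

It remains to combine the two cases.

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $G$ has an edge. It suffices to find at least $(1-5\epsilon)\psi(G)$ colors for every rational $\epsilon\in(0,1/20)$.

For every $k\in\{2,\ldots,n\}$, apply Theorem \ref{thm1}. Suppose that it returns a subgraph $G_0$ rather than a coloring. If $k<\max\{k_1,k_2\}$, then $G_0$ has bounded order, and we search exhaustively for a complete partial $k$-coloring. Otherwise, find a maximal matching of $G_0$. If it has at least $\Gamma k$ edges, then apply Lemma \ref{large} to $G_0$. If not, then its vertex set is a vertex cover of $G_0$ of order at most $2\Gamma k$, and we apply Lemma \ref{small} to $G_0$.

Among all complete partial colorings found in this way, take one with the most colors and extend it greedily to $G$. The iteration for $k=\psi(G)$ shows that the result has at least $(1-5\epsilon)\psi(G)$ colors. Every step runs in polynomial time with a degree that depends on $t$ only.
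\end{proof}

\end{document}
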